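# Classifying integrable D-branes in λ-deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which D-branes of the λ-deformed WZW model on a compact simple group admit a boundary monodromy matrix, with no ansatz for the worldvolume, the flux or the reflection matrix. In rank at least two, a brane is integrable if and only if its gluing matrix is a Lie algebra automorphism at every point. We give the reflection matrix in closed form and prove that the charges Poisson commute. We then list all integrable twisted conjugacy classes, all integrable invariant fluxes on conjugacy classes, and all integrable branes for $SU(2)$. Each list contains new continuous families.

## 1 Introduction

For the worldsheet theory, a D-brane is a submanifold of the target space together with a two-form. These data fix the boundary conditions, and one would like to know which choices keep the theory solvable. In the WZW model the maximally symmetric choices are labelled by an automorphism $\Omega$ of the Lie algebra and wrap twisted conjugacy classes [3–5]. Away from a conformal point one can ask instead that the boundary monodromy matrix of Cherednik and Sklyanin [6–8] generate conserved charges.

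Sfetsos' λ-deformation [9] of the WZW model connects these two settings. Driezen, Sevrin and Thompson [1], as reviewed in [2], showed that twisted conjugacy classes with $\Omega^2=1$ remain integrable in the deformed model. They assumed a constant reflection matrix, which excludes generic translates of a conjugacy class, and they left Poisson commutativity open. The same method has been applied to asymmetric cosets [10] and to products of groups and cosets [11].

Non-constant reflection matrices are known to give further branes in other models. For the principal chiral model, Gombor [12] found one-parameter families attached to Hermitian symmetric spaces, found field-dependent solutions, and proved involution of the charges. A footnote of [1] points to this possibility. Field-dependent reflection matrices also occur for the D5-brane with flux in $AdS_5\times S^5$ [13], and for conjugacy classes in mixed-flux $AdS_3\times S^3$ in the recent work of Cabello Gil and Driezen [14] and of Bonomi and Schomerus [15]. These works construct reflection matrices from an ansatz or for a given brane, so they do not show that other branes fail to be integrable.

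In this note we give a necessary and sufficient condition that applies to an arbitrary brane of the λ-model (Theorem 1), and we prove involution (Theorem 2). We then solve the condition in three cases.

- A twisted conjugacy class is integrable exactly when $\Omega$ is an involution or a rotation generated by the complex structure of a Hermitian symmetric space (Theorem 3). In particular, every translated $SU(2)$ brane is integrable.
- Integrable invariant fluxes on conjugacy classes are classified by families of coweights. Non-standard ones exist for every simple group (Theorem 4).
- For $SU(2)$, the remaining integrable branes are the intersections of $S^3$ with parabolic cylinders (Theorem 5).

Section 2 sets up the boundary monodromy method. Section 3 applies it to the λ-model and contains the proofs. Section 4 states the limits of the analysis and some open questions.

## 2 The boundary monodromy method with dynamical reflection matrices

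Let $\mathfrak g$ be a compact simple Lie algebra with a positive invariant form $\langle\cdot,\cdot\rangle$. Let $\mathcal L(z)$ be a Lax connection on the strip $0\le\sigma\le\pi$, with linear problem $d\Psi=\mathcal L\Psi$. This sign is opposite to that of [1,2]. We transport in the adjoint representation,
$$\partial_\sigma T(\sigma;z)=\mathrm{ad}\,\mathcal L_\sigma(z)\,T(\sigma;z),\qquad T(0;z)=1 .$$
Given reflection matrices $K_0,K_\pi\in\mathrm{Aut}(\mathfrak g^{\mathbb C})$, inner or outer, the boundary monodromy matrix is
$$T_b(z)=T(\pi;-z)^{-1}K_\pi(z)^{-1}\,T(\pi;z)K_0(z). \tag{1}$$
Suppose that at each end
$$\partial_\tau K(z)=\mathrm{ad}\,\mathcal L_\tau(z)\,K(z)-K(z)\,\mathrm{ad}\,\mathcal L_\tau(-z). \tag{2}$$
Then flatness gives $\partial_\tau T_b=[\mathrm{ad}\,\mathcal L_\tau(-z)|_{\sigma=0},T_b]$, so the charges $I_n(z)=\mathrm{Tr}\,T_b(z)^n$ are conserved.

We will need the variation of a charge $I_n(y)$. Define $M\in\mathfrak g^{\mathbb C}$ by $\langle M,\xi\rangle=n\,\mathrm{Tr}(\mathrm{ad}\,\xi\;T_b(y)^n)$, so that $T_b(y)M=M$, and put
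$$M_+(\sigma)=T(\sigma;y)K_0(y)M,\qquad M_-(\sigma)=T(\sigma;-y)M .$$
Then $M_+=K(y)M_-$ at both ends. Varying the four factors of (1), and reading $K^{-1}\delta K$ as a Lie algebra element, gives
$$\delta I_n(y)=\int_0^\pi\!\big(\langle M_+,\delta\mathcal L_\sigma(y)\rangle-\langle M_-,\delta\mathcal L_\sigma(-y)\rangle\big)d\sigma-\big[\langle M_-,K^{-1}\delta K(y)\rangle\big]_0^\pi . \tag{3}$$

## 3 Integrable branes of λ-deformations

### 3.1 The λ-model on a general brane

Let $G$ be the simply connected group of $\mathfrak g$, let $D=\mathrm{Ad}_g$, and fix $0<\lambda<1$. We identify a tangent vector $\delta g$ with $\delta g\,g^{-1}\in\mathfrak g$. With $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$, the action is [9,16]
$$S=S_{{\rm WZW},k}(g)-\frac k\pi\int d\tau d\sigma\Big(\langle A_+,(\lambda^{-1}-D^{-1})A_-\rangle-\langle A_-,\partial_+g\,g^{-1}\rangle+\langle A_+,g^{-1}\partial_-g\rangle\Big).$$
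The kinetic term of $S_{{\rm WZW},k}$ is $-\frac k{2\pi}\int\langle g^{-1}\partial_+g,g^{-1}\partial_-g\rangle$, and the overall sign plays no role below. Put
$$B_\pm=\frac{2A_\pm}{1+\lambda},\qquad \mathcal L_\pm(z)=\frac{B_\pm}{1\mp z},\qquad a=\frac{1-\lambda}{1+\lambda}.$$
The bulk equations $\partial_\pm B_\mp=\pm\frac12[B_+,B_-]$ express the flatness of $\mathcal L(z)$. The equations for $A_\pm$ read
$$dg=\mathcal L(a)\,g-g\,\mathcal L(-a).$$
Apart from the Wess–Zumino term, the total derivatives in $\delta S$ are $k/4\pi$ times
$$\partial_\sigma\langle\mathcal L_\tau(a)+D\mathcal L_\tau(-a),\delta g\rangle-\partial_\tau\langle\mathcal L_\sigma(a)+D\mathcal L_\sigma(-a),\delta g\rangle . \tag{4}$$

Write $\chi(\xi,\eta,\zeta)=\langle[\xi,\eta],\zeta\rangle$ for the Cartan three-form. A **brane** is a connected submanifold $N\subset G$ with a two-form $\omega$ obeying $d\omega=-\chi|_N$. The form $\omega$ completes the undeformed Wess–Zumino term in the usual way [17]. The boundary condition is then
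$$g\in N,\qquad\langle\mathcal L_\tau(a)+D\mathcal L_\tau(-a),v\rangle=\omega(\partial_\tau g,v)\quad\text{for all }v\in T_gN. \tag{5}$$

At a given $g\in N$, the pairs $(B_+,B_-)$ that obey $\partial_\tau g\in T_gN$ and (5) form a space of dimension $\dim\mathfrak g$. Taking $v=\partial_\tau g$ gives $|\mathcal L_\tau(a)|=|\mathcal L_\tau(-a)|$, that is $|B_+|=|B_-|$. Hence (5) is a gluing condition
$$B_+=R(g)B_-,\qquad R:N\to O(\mathfrak g).$$
When $B_-=\xi$ at the boundary, we have $\mathcal L_\tau(z)=\ell_z\xi$ and $\partial_\tau g=V_\xi$, where
$$\ell_z=\frac R{1-z}+\frac1{1+z},\qquad V_\xi=(\ell_a-D\ell_{-a})\xi .$$
The vector fields $V_\xi$ span $TN$. Conversely, any smooth $R:N\to O(\mathfrak g)$ whose $V_\xi$ are tangent to $N$ and span $TN$ defines a two-form by
$$\omega(V_\xi,v)=\langle(\ell_a+D\ell_{-a})\xi,v\rangle . \tag{6}$$

The condition on $d\omega$ is the involutivity of a Dirac structure (see [18]), and we need it explicitly. Take constant $\xi_i$ and put $X_i=\ell_a\xi_i$, $Y_i=\ell_{-a}\xi_i$ and $V_i=V_{\xi_i}$. Then
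$$\omega(V_2,V_3)=\langle DY_2,X_3\rangle-\langle X_2,DY_3\rangle,\qquad V_1(DY_2)=DV_1Y_2+[X_1-DY_1,DY_2].$$
Moreover $[V_1,V_2]=X_{12}-DY_{12}$, with $X_{12}=V_1X_2-V_2X_1-[X_1,X_2]$ and likewise for $Y_{12}$. Insert these into Cartan's formula for $d\omega$ and use $\langle X_i,X_j\rangle=\langle Y_i,Y_j\rangle$. The terms that mix $X$ and $DY$ cancel against those of $\chi(V_1,V_2,V_3)$, leaving
$$\tfrac12(d\omega+\chi)(V_1,V_2,V_3)=\sum_{\rm cyc}\big(\langle V_1X_2,X_3\rangle-\langle V_1Y_2,Y_3\rangle\big)-\chi(X_1,X_2,X_3)+\chi(Y_1,Y_2,Y_3). \tag{7}$$

Suppose now that $R$ takes values in $\mathrm{Aut}(\mathfrak g)$. Define $P,\Theta:N\to\mathrm{End}(\mathfrak g)$ by
$$R^{-1}V_\xi R=\mathrm{ad}(P\xi),\qquad\Theta=P-\tfrac12(R^{-1}-R).$$
Write $\Theta\cdot\chi$ for the sum of the three insertions of $\Theta$ in $\chi$. Using $\chi(R\xi,R\eta,\zeta)=\chi(\xi,\eta,R^{-1}\zeta)$, equation (7) becomes
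$$(d\omega+\chi)(V_1,V_2,V_3)=\frac{8a}{(1-a^2)^2}\,(\Theta\cdot\chi)(\xi_1,\xi_2,\xi_3). \tag{8}$$

### 3.2 The integrability criterion

The boundary value of $B_-$ is arbitrary. For a reflection matrix $K(g;z)$, equation (2) therefore becomes
$$V_\xi K=\mathrm{ad}(\ell_z\xi)\,K-K\,\mathrm{ad}(\ell_{-z}\xi)\qquad\text{for all }\xi\in\mathfrak g. \tag{9}$$
Letting $K$ depend on $B_-$ and finitely many of its time derivatives would add nothing, because the highest derivative would appear only on the left of (2).

We call a brane **integrable** if (9) has a smooth solution $N\to\mathrm{Aut}(\mathfrak g^{\mathbb C})$ for infinitely many values of $z$. No regularity in $z$ is assumed.

**Theorem 1.** *A brane is integrable if and only if*

- *(I) $R(g)\in\mathrm{Aut}(\mathfrak g)$ for all $g\in N$, and*
- *(II) $\Theta=\mathrm{ad}\,m$ for some $m:N\to\mathfrak g$.*

*If $\mathrm{rank}\,G\ge2$, then (I) implies (II). At generic $z$ the reflection matrix is unique, and it equals*
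$$K(z)=Q_zQ_{-z}^{-1},\qquad Q_z=\frac R{(1-z)^2}+\frac1{(1+z)^2}-\frac{R\,\mathrm{ad}\,m}{1-z}+\ell_z\beta . \tag{10}$$
*Here $\beta:N\to\mathrm{End}(\mathfrak g)$ is any smooth solution of the linear equation $Q_a=DQ_{-a}$. The matrix $K$ is rational in $z$, real orthogonal for real $z$, and obeys $K(1)=R$.*

*Proof of necessity.* Since the $V_\xi$ span $TN$, we can write $[V_\xi,V_\eta]=V_{\nu(\xi,\eta)}$ with $\nu$ smooth on $N$. Define $F_z:\Lambda^2\mathfrak g\to\mathfrak g^{\mathbb C}$ by
$$F_z(\xi,\eta)=V_\xi(\ell_z\eta)-V_\eta(\ell_z\xi)-[\ell_z\xi,\ell_z\eta]-\ell_z\nu(\xi,\eta).$$
Applying $[V_\xi,V_\eta]-V_\nu=0$ to $g$, and to a solution $K$ of (9), gives
$$F_a=DF_{-a},\qquad F_z=K(z)F_{-z}. \tag{11}$$

At $z=1$ the function $(1-z)^2F_z$ is regular, and $(1-z)^2F_{-z}(\xi,\eta)\to-[\xi,\eta]$. Let $\varsigma:\mathfrak g\to\Lambda^2\mathfrak g$ be a right inverse of the bracket. At each point of $N$ we then have $K=F_z\varsigma\,(F_{-z}\varsigma)^{-1}$, except for finitely many $z$. This proves uniqueness.

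This expression is a real rational function of $z$, regular at $z=1$, with coefficients smooth in $g$. It is an automorphism and solves (9) for infinitely many $z$, hence for all $z$. Rewrite (9) as
$$K^{-1}V_\xi K=\mathrm{ad}\Big(\frac{(K^{-1}R-1)\xi}{1-z}+\frac{(K^{-1}-R)\xi}{1+z}\Big). \tag{12}$$
The pole at $z=1$ gives $K(1)=R$, which is (I). Writing $K=R\exp(-(1-z)\,\mathrm{ad}\,m+\dots)$, the finite part is (II).

*Proof of sufficiency.* Put $\zeta=[\xi,\eta]$ and $s=[R\xi,\eta]+[\xi,R\eta]$. Conditions (I) and (II) give
$$V_\xi(\ell_z\eta)-V_\eta(\ell_z\xi)=\frac{R[m,\zeta]+\frac12(1-R)s}{1-z},\qquad[\ell_z\xi,\ell_z\eta]=\frac{R\zeta}{(1-z)^2}+\frac\zeta{(1+z)^2}+\frac s{1-z^2}.$$
Hence $F_z=-Q^0_z\zeta-\ell_z(\nu+\frac12s)$, where $Q^0_z$ is $Q_z$ at $\beta=0$.

The first relation in (11) now shows that $(Q^0_a-DQ^0_{-a})\zeta$ is tangent to $N$. Commutators span $\mathfrak g$ and the $V_\xi$ span $TN$, so a smooth $\beta$ with $Q_a=DQ_{-a}$ exists. We may then choose $\nu=\beta\zeta-\frac12s$, and obtain
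$$F_z(\xi,\eta)=-Q_z[\xi,\eta]. \tag{13}$$

Next put $t=1-z$ and $\bar t=1+z$, so that $Q_z=R\big(t^{-2}+t^{-1}(\beta-\mathrm{ad}\,m)\big)+\bar t^{-2}+\bar t^{-1}\beta$. In $Q_z^TQ_z-Q_{-z}^TQ_{-z}$ the poles of order four and three cancel, because $R$ is orthogonal and $\mathrm{ad}\,m$ is antisymmetric. The only surviving functions of $z$ are
$$t^{-2}-\bar t^{-2}=\frac{4z}{(1-z^2)^2},\qquad t^{-2}\bar t^{-1}-t^{-1}\bar t^{-2}=\frac{2z}{(1-z^2)^2}.$$
They are proportional, and the whole expression vanishes at $z=a$, so it vanishes identically. Thus $K_*=Q_zQ_{-z}^{-1}$ is orthogonal. The same expansion gives an identity needed later,
$$Q_z^T\ell_z-Q_{-z}^T\ell_{-z}=\frac{4z}{(1-z^2)^2}\,P . \tag{14}$$

We now solve (9) order by order in $t$. For a trial family of automorphisms $K=R(1+O(t))$, define the error $E$ by
$$\mathrm{ad}(E\xi)=K^{-1}V_\xi K-\mathrm{ad}(K^{-1}\ell_z\xi-\ell_{-z}\xi).$$
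By (II), the choice $K=R\,e^{-t\,\mathrm{ad}\,m}$ has $E=O(t)$. Suppose that $E=t^n\varepsilon+O(t^{n+1})$ with $n\ge1$.

The connection $\ell_{-z}-E$ is the gauge transform of $\ell_z$ by $K$, so its curvature is $K^{-1}F_z$. Using (13) and $\ell_{-z}=t^{-1}+O(1)$, this says
$$(Q_{-z}-K^{-1}Q_z)[\xi,\eta]=t^{n-1}\big([\varepsilon\xi,\eta]+[\xi,\varepsilon\eta]\big)+O(t^n).$$
Since $Q_{-z}=t^{-2}(1+O(t))$, there is a linear map $\phi$ with
$$K^{-1}K_*=1-t^{n+1}\phi+\dots,\qquad\phi[\xi,\eta]=[\varepsilon\xi,\eta]+[\xi,\varepsilon\eta]. \tag{15}$$
Both $K$ and $K_*$ are orthogonal, so $\phi$ is antisymmetric.

We claim that $\rho=\varepsilon-\phi$ vanishes. The second equation in (15) says $\chi(\xi,\eta,\rho\zeta)=(\varepsilon\cdot\chi)(\xi,\eta,\zeta)$, which is totally antisymmetric. Therefore $\rho^T\mathrm{ad}_\xi=\mathrm{ad}_\xi\,\rho=\mathrm{ad}_{\rho\xi}$. It follows that
$$\mathrm{Tr}(\mathrm{ad}_{\rho\xi}\mathrm{ad}_\eta)-\mathrm{Tr}(\mathrm{ad}_\xi\mathrm{ad}_{\rho\eta})=\mathrm{Tr}(\mathrm{ad}_{[\eta,\xi]}\rho)=\mathrm{Tr}\,\mathrm{ad}_{\rho[\eta,\xi]}=0 .$$
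So $\rho$ is symmetric, commutes with $\mathrm{ad}\,\mathfrak g$, and is a scalar. Then $\phi\cdot\chi=-2\rho\,\chi$. But $\phi\cdot\chi$ is orthogonal to $\chi$ because $\phi$ is antisymmetric, so $\rho=0$.

By (15), $\varepsilon=\phi$ is a derivation. Replacing $K$ by the automorphism $K\,e^{-t^{n+1}\varepsilon}$ removes the error at order $t^n$. The first equation in (15) shows that these approximations converge, as power series in $t$, to $K_*$. Being rational, $K_*$ is therefore an automorphism and solves (9) exactly.

Finally, take any path in $N$, write its velocity as $V_{\xi(\tau)}$, and let $\Psi_z$ be the transport of $\ell_z\xi(\tau)$. Then
$$K_*(\tau;z)=\Psi_z\,K_*(0;z)\,\Psi_{-z}^{-1}, \tag{16}$$
first near $z=1$ and then for all $z\neq\pm1$ by analytic continuation. So the poles of $K_*$ do not move along $N$, and $K_*$ is smooth on $N$ away from them. Orthogonality excludes poles at real $z$.

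*Rank at least two.* For a real simple Lie algebra of dimension at least eight, the endomorphisms $\Theta$ with $\Theta\cdot\chi=0$ are exactly the $\mathrm{ad}\,m$ [19]. By (8) and $d\omega=-\chi$, condition (I) thus implies (II). ∎

Two consequences are worth recording. First, the necessity argument did not use $d\omega=-\chi$. So whenever the $V_\xi$ span $TN$ and (9) has a solution, (II) and (8) show that (6) defines a genuine brane. We use this to construct examples.

Second, integrable branes preserve the local higher-spin charges, as anticipated in [1]. For an invariant polynomial $p$ we have $\partial_\mp p(B_\pm)=0$. By (I), $p\circ R$ is an invariant polynomial that does not depend on $g\in N$. If the two branes define the same $p\circ R$, then $\int\big(p(B_+)+(p\circ R)(B_-)\big)d\sigma$ is conserved.

### 3.3 Involution of the charges

**Theorem 2.** *For a string stretched between any two integrable branes, all the charges $I_n(z)$ Poisson commute.*

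*Proof.* Put $\mathcal X=\mathcal L_\sigma(a)$ and $\mathcal Y=\mathcal L_\sigma(-a)$. Phase space consists of the triples $(g,\mathcal X,\mathcal Y)$ with $\partial_\sigma g=\mathcal Xg-g\mathcal Y$ and with endpoints on the branes. By (4), the symplectic form is a constant multiple of
$$\varpi=\delta\!\int_0^\pi\!\langle\mathcal X+D\mathcal Y,\delta g\rangle\,d\sigma-\int_0^\pi\!\chi(\partial_\sigma g,\cdot,\cdot)\,d\sigma-[\omega]_0^\pi .$$

Given $\mathfrak g$-valued functions $u,v$ of $\sigma$, consider the variation
$$Zg=ug-gv,\qquad Z\mathcal X=\partial_\sigma u-[\mathcal X,u],\qquad Z\mathcal Y=\partial_\sigma v-[\mathcal Y,v].$$
Any other variation $W$, with $w=(Wg)g^{-1}$, obeys $\partial_\sigma w-[\mathcal X,w]=W\mathcal X-DW\mathcal Y$. Also $Z\mathcal X+DZ\mathcal Y=\partial_\sigma(u+Dv)-[\mathcal X,u+Dv]$. If $Z$ is tangent to the branes, one integration by parts gives
$$\varpi(Z,W)=-2\int_0^\pi\!\big(\langle u,W\mathcal X\rangle-\langle v,W\mathcal Y\rangle\big)d\sigma+\big[\langle u+Dv,w\rangle-\omega(Z,W)\big]_0^\pi . \tag{17}$$
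As a check on signs, time evolution has $(u,v)=(\mathcal L_\tau(a),\mathcal L_\tau(-a))$. The boundary term then vanishes by (5), and the bulk term is proportional to the variation of the energy $\int(|B_+|^2+|B_-|^2)\,d\sigma$.

Fix a generic real $y$. With $M_\pm$ as in section 2, take the usual $r$-matrix expression
$$U(z)=\frac{M_+}{y-z}+\frac{M_-}{y+z},\qquad(u,v)=(U(a),U(-a)).$$
The function $\partial_\sigma U(z)-[\mathcal L_\sigma(z),U(z)]$ has only simple poles at $z=\pm1$ and vanishes at infinity. It agrees with $Z\mathcal L_\sigma(z)$ at $z=\pm a$, hence for all $z$.

At an endpoint write $M_-=Q_{-y}\zeta$, so that $M_+=Q_y\zeta$. Comparing poles in $z$ gives
$$U(z)=\frac{2y}{1-y^2}\Big(\frac{1-z^2}{y^2-z^2}\,Q_z+\frac2{1-y^2}\,\ell_z\Big)\zeta . \tag{18}$$
The coefficient of $Q_z$ is even in $z$, and $Q_a=DQ_{-a}$ and $Q_z=KQ_{-z}$. So at the endpoint $Zg$ is a multiple of $V_\zeta$, which is tangent to the brane, and by (9)
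$$ZK(z)=\mathrm{ad}\,U(z)\,K(z)-K(z)\,\mathrm{ad}\,U(-z).$$
Thus $Z$ acts on $T_b(z)$ by a commutator and annihilates every charge.

It remains to show that $Z$ is the Hamiltonian vector field of $I_n(y)$, up to a constant. Partial fractions give
$$\frac{\mathcal X}{y\mp a}-\frac{\mathcal Y}{y\pm a}=\pm\kappa\,\mathcal L_\sigma(\pm y),\qquad\kappa=\frac{2a(1-y^2)}{(1-a^2)(y^2-a^2)}.$$
Hence the bulk term of (17) is $-2\kappa$ times that of (3).

For the boundary term, let $W=V_\eta$ at the endpoint. The $\ell_z$ part of (18) drops out by (6). Using (14) at $z=a$, what is left is
$$\frac{4y(1-a^2)}{(1-y^2)(y^2-a^2)}\langle Q_a\zeta,V_\eta\rangle=\frac{16ay\,\langle\zeta,P\eta\rangle}{(1-y^2)(y^2-a^2)(1-a^2)} .$$
Using (9) and (14) at $z=y$, we also have $\langle M_-,K^{-1}V_\eta K\rangle=4y\langle\zeta,P\eta\rangle/(1-y^2)^2$. The first expression is $2\kappa$ times the second, so $\varpi(Z,\cdot)=-2\kappa\,\delta I_n(y)$. Analytic continuation extends the result to all $y$. ∎

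### 3.4 Twisted conjugacy classes

For $\Omega\in\mathrm{Aut}(\mathfrak g)$, consider the gluing $\mathcal L_\tau(a)=\Omega\,\mathcal L_\tau(-a)$. Its worldvolumes are the twisted conjugacy classes $\{\Omega(h)g_0h^{-1}:h\in G\}$. The form (6) is the WZW two-form, independent of $\lambda$, so the flux quantisation is that of the WZW model. The gluing matrix is constant,
$$R=(\Omega-\lambda)(1-\lambda\Omega)^{-1},\qquad\Omega=(R+\lambda)(1+\lambda R)^{-1}. \tag{19}$$

Call $J\in\mathrm{ad}\,\mathfrak g$ *Hermitian* if $J\neq0$ and $J^3=-J$. These are the complex structures of the compact Hermitian symmetric spaces of $G$. They exist except for $G_2$, $F_4$ and $E_8$.

**Theorem 3.** *A twisted conjugacy class with its WZW two-form is integrable if and only if $\Omega^2=1$, or $\Omega=e^{\vartheta J}$ with $J$ Hermitian and $\vartheta$ arbitrary. In the first case $K=\Omega$. In the second,*
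$$K(z)=e^{\vartheta_zJ},\qquad\tan\frac{\vartheta_z}2=\frac za\tan\frac\vartheta2 . \tag{20}$$

*Proof.* Here $P=0$. By Theorem 1, integrability means that $R$ is an automorphism and $R-R^{-1}$ is a derivation. Let $\mathfrak g_r\subset\mathfrak g^{\mathbb C}$ be the eigenspaces of $R$. If $[\mathfrak g_r,\mathfrak g_s]\ne0$, these conditions require
$$rs-\frac1{rs}=r-\frac1r+s-\frac1s,\qquad\text{that is,}\qquad(r-1)(s-1)(rs-1)=0 .$$

Let $r\neq1$ be an eigenvalue and put $\mathfrak p=\mathfrak g_r+\mathfrak g_{1/r}$. Then $[\mathfrak p,\mathfrak p]\subset\mathfrak g_1$, and $\mathfrak p$ commutes with every eigenspace outside $\mathfrak g_1+\mathfrak p$. So $\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal, and simplicity gives $\mathfrak g^{\mathbb C}=\mathfrak g_1\oplus\mathfrak p$.

If $r=-1$, then $R=\Omega$ is an involution. Otherwise $\mathfrak g_{1/r}\oplus\mathfrak g_1\oplus\mathfrak g_r$ is a three-term grading, and the operator with eigenvalues $-i,0,i$ on it is a Hermitian $J$. Both $R$ and $\Omega$ are then exponentials of $J$.

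Conversely, for $\Omega=e^{\vartheta J}$, equation (19) gives $R=e^{\vartheta_1J}$, and $R-R^{-1}=2\sin\vartheta_1\,J$ is a derivation. In both cases (9) reduces to $K=\ell_z\ell_{-z}^{-1}$, which gives the stated matrices. ∎

The matrices (20) are those found by Gombor [12] for the principal chiral model, now realised by translated conjugacy classes. The restriction $\Omega^2=1$ of [1,2] is therefore a consequence of taking $K$ independent of $z$. Among twisted conjugacy classes, their list is complete precisely for $G_2$, $F_4$ and $E_8$.

### 3.5 Conjugacy classes with general flux

The two-form on a conjugacy class can be shifted by any closed invariant form. To describe the integrable choices, fix a maximal torus and put $h_c(z)=(z-c)/(z+c)$. For a coweight $\mu$, let $h_c^{\,\mu}$ be the automorphism that acts on the root space $\mathfrak g_\alpha$ by $h_c^{\,\alpha(\mu)}$.

**Theorem 4.** *Let $N$ be the conjugacy class of a point $g_0$ of the torus, with a conjugation-invariant $\omega$ other than the WZW two-form. If this brane is integrable, then*
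$$K(g_0;z)=\prod_jh_{c_j}(z)^{\mu_j},\qquad\sum_j|\alpha(\mu_j)|\le2\ \text{ for all roots }\alpha, \tag{21}$$
*and $\mathrm{Ad}_{g_0}=K(g_0;a)$. Conversely, every non-constant loop (21) that is real for real $z$ defines such a brane, with $R=K(1)$, through each $g_0$ with $\mathrm{Ad}_{g_0}=K(a)$.*

*Proof.* By uniqueness, $K$ is equivariant. So $K(g_0;z)$ commutes with the torus and acts on $\mathfrak g_\alpha$ by a scalar $f_\alpha(z)$, multiplicative in $\alpha$. Fix $\alpha$ and drop the label. Write $d$ and $\ell(z)=\frac{f(1)}{1-z}+\frac1{1+z}$ for the eigenvalues of $D$ and $\ell_z$.

If $d=1$, then $\mathfrak g_\alpha$ centralises $g_0$, and equivariance gives $f\equiv1$. If $d\neq1$, then for $\xi\in\mathfrak g_\alpha$ the vector $V_\xi$ is the infinitesimal conjugation by $\gamma\xi$. Here $\gamma\ne0$ because the $V_\xi$ span $TN$. The definition of $V_\xi$ and equation (9) read
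$$\gamma(1-d)=\ell(a)-d\,\ell(-a),\qquad\gamma(1-f(z))=\ell(z)-f(z)\,\ell(-z). \tag{22}$$
Thus $f=p(z)/p(-z)$, where $p=(1-z^2)(\ell(z)-\gamma)/\gamma$ is a monic quadratic. So $f=h_ch_{c'}$ for some $c,c'$.

The functions $h_c$, for $c\ne0$ modulo sign, are multiplicatively independent. The exponent of each in $f_\alpha$ is thus an integer-valued additive function of $\alpha$, which gives (21).

Equations (22) also imply $(d-f(a))(\ell(-a)-\gamma)=0$. If the second factor vanishes, then $p(\pm a)=0$ and $f\equiv1$. So $d_\alpha=f_\alpha(a)$ whenever $f_\alpha\not\equiv1$. Such roots exist, since otherwise $R=1$ and $\omega$ is the WZW form. They generate the root lattice because $\mathfrak g$ is simple. Hence $D=K(a)$.

Conversely, let $f=h_ch_{c'}\not\equiv1$, so that $c+c'\ne0$. Then $f(z)\neq1$ for real $z\ne0$. The centraliser of $g_0$, which is connected, therefore commutes with $K$, and $K$ extends equivariantly over the class.

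With $p=(z-c)(z-c')$, the function $p(-z)\ell(z)-p(z)\ell(-z)$ is odd, has no poles and grows like $2(1-f(1))z$. It therefore equals $2(1-f(1))z$. So (22) holds with $\gamma=(1-f(1))/(c+c')\neq0$. On the centraliser $V_\xi=0$ and (9) is trivial. The $V_\xi$ span $TN$ and (9) holds, so we obtain a brane. ∎

Every simple group has such branes: take a single factor with $c$ imaginary and $\mu$ the coroot of the highest root.

For the classical groups, (21) includes the Cayley transform $K=\mathrm{Ad}\big((z-S)(z+S)^{-1}\big)$, with $S$ in $\mathfrak u(n)$, $\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$. This has the form of Sklyanin's dressing [7] of the trivial reflection matrix. In $SU(n)$, the freedom to multiply $g_0$ by a phase before solving for $S$ gives a one-parameter family of integrable fluxes on every non-central class.

### 3.6 All integrable branes for $G=SU(2)$

For $\mathfrak{su}(2)$ we have $\Theta\cdot\chi=(\mathrm{Tr}\,\Theta)\chi$. Condition (II) is then an independent requirement, namely that $P$ be antisymmetric. We write $g=X_0+\vec X$ as a unit quaternion and take $\langle\cdot,\cdot\rangle$ to be the Euclidean product.

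**Theorem 5.** *The integrable branes of the $SU(2)$ λ-model are the connected open subsets of the following.*

*(a) Arbitrary translates of conjugacy classes, including points, with their WZW two-form.*

*(b) The transversal parts of the intersections of $S^3$ with the quadrics*
$$(X_0-x)^2+2\,\vec b\cdot\vec X=c,\qquad x,c\in\mathbb R,\quad\vec b\in\mathbb R^3 . \tag{23}$$
*In case (b) the reflection matrix is $K=\mathrm{Ad}\,q$, where*
$$q(g;z)=x+y(\vec X-\vec b)+y^2(X_0-x)+y^3\,\vec b,\qquad y=z/a . \tag{24}$$
*To define the two-form, put $w=g+(a^{-2}-1)(X_0-x+\vec b)$ and write $g\bar w=|w|(\cos\psi+\vec e\,\sin\psi)$ with $|\vec e\,|=1$. Then*
$$\omega(v,v')=\cot\psi\;\vec e\cdot(v\times v'). \tag{25}$$

*Proof that these branes are integrable.* Every automorphism of $\mathfrak{su}(2)$ is of the form $e^{\vartheta J}$, so Theorem 3 covers (a).

For (b), note that $q(g;a)=g$ and $q(-z)=\bar q(z)$. Set $R=\mathrm{Ad}\,q(1)$ and consider
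$$\Delta(z)=(\ell_z\xi)\,q(z)-q(z)\,(\ell_{-z}\xi).$$
Its residues at $z=\pm1$ vanish, so it is a polynomial of degree at most two. It obeys $\Delta(0)=0$ and $\Delta(-z)=\bar\Delta(z)$. It is therefore determined by its value $\Delta(a)=V_\xi g$, and comparison with (24) gives $\Delta=V_\xi q$. This proves (9).

It also shows that $|q(z)|^2$ is constant along $V_\xi$. The $y^4$ coefficient of $|q|^2$ is $(X_0-x)^2+2\vec b\cdot(\vec X-\vec b)$, so the $V_\xi$ are tangent to (23).

Define $\Omega_g$ pointwise by (19). It is the rotation by the quaternion $\mathrm{Re}\,q(1)+a\,\mathrm{Im}\,q(1)=w$, and $V_\xi=(\Omega_g-D)\ell_{-a}\xi$. This map has rank two exactly when $w$ is not parallel to $g$. Since $X_0-x+\vec b$ is half the gradient of the left side of (23), that is the transversality condition. Finally, (6) says that $\omega$ is represented on $TN$ by $(1+D\Omega_g^{-1})(1-D\Omega_g^{-1})^{-1}$, which is (25).

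*Proof that there are no others.* By (I), $R$ and hence $\Omega_g$ are rotations. The difference of two rotations has rank zero or two, so $\dim N$ is $0$ or $2$. If $R$ is constant we are in case (a). Assume it is not.

We first show that $D=K(a)$. The rotation $D^{-1}K(a)$ changes by conjugation along $N$, so it is trivial everywhere or nowhere. It fixes the image of $Q_{-a}$, because $DQ_{-a}=Q_a=K(a)Q_{-a}$. If it were non-trivial, $Q_{-a}$ would have rank at most one. By (14) at $z=a$, so would $P$. An antisymmetric matrix of rank at most one vanishes, and $R$ would be constant.

Next we bound the degree of $K$ at one point $g_0$. A real rational family of rotations can be written as $K=\mathrm{Ad}\,q$, with $q(z)$ a real quaternion polynomial whose components are coprime. At a complex zero of $q\bar q$, the quaternion $q$ is a $2\times2$ matrix of rank one. So $K$ has a pole there whose order equals that of the zero.

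Choose a basis $\xi_0,\xi_1,\xi_2$ with $V_{\xi_0}=0$ at $g_0$, and form the matrix with columns
$$C(z)=\big((1-z^2)\ell_z\xi_0,\ (1-z^2)^2Q_z\xi_1,\ (1-z^2)^2Q_z\xi_2\big).$$
These are polynomials of degrees at most $1,3,3$, and $C(-1)$ is invertible. Equations (9) and (10) give $C(z)=K(z)C(-z)$. Hence $q\bar q$ divides $\det C(-z)$, which has degree at most seven. So $\deg q\le3$.

Since $K(-z)=K(z)^{-1}$, we have $q(-z)=\pm\bar q(z)$. For the lower sign, $K(0)$ is a rotation by $\pi$, and $C(0)=K(0)C(0)$ has rank at most one. Then $\det C$ has at least a double zero at the origin, where $q\bar q\neq0$. In that case $\deg q\le2$, and we replace $q$ by $zq$. Either way $\deg q\le3$ and $q(-z)=\bar q(z)$. After normalising $q(a)=g_0$, this is (24) for some $x$ and $\vec b$.

Finally, transport $q$ along any path in $N$ by (16), with $\Psi_z$ lifted to $SL(2,\mathbb C)$. The result is a lift of $K$ with unchanged norm $q\bar q$. It extends holomorphically over $z=\pm1$, where $K$ is regular and $q\bar q\ne0$.

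Since $\Psi_z\to1$ as $z\to\infty$, the transported $q$ is again a polynomial of degree at most three, with the same cubic term. It has the same scalar value at $z=0$, still obeys $q(-z)=\bar q(z)$, and equals $g$ at $z=a$. So (24) holds on all of $N$ with fixed $x$ and $\vec b$, and $N$ lies in a surface (23). ∎

For $\vec b=0$ these branes are the conjugacy classes $X_0=\cos\psi_0$ of Theorem 4. Their two-form is
$$\omega=\Big(\cot\psi_0+\frac{(1-\lambda)^2}{4\lambda\,(X_0-x)\sin\psi_0}\Big)\,\mathrm{vol}_N ,$$
where $\mathrm{vol}_N$ is the area form induced by the unit three-sphere. The first term is the WZW form and the second is an arbitrary non-zero extra flux.

For $\vec b\ne0$ they are surfaces of revolution about $\vec b$, closed when $c$ is a regular value. They are never translates of conjugacy classes. Indeed, a $U(1)$-invariant hyperplane imposes a linear relation between $X_0$ and $\vec b\cdot\vec X$, and so meets the surface only in circles and points.

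## 4 Conclusions and outlook

In rank at least two, boundary integrability of the λ-model reduces to one pointwise test: the gluing matrix must be an automorphism. For $SU(2)$ one first-order condition must be added. When the test is passed, the reflection matrix follows from linear algebra and the charges are in involution. The branes of [1,2] are the solutions for which this matrix depends neither on $g$ nor on $z$.

The analysis is classical. It concerns compact simple groups, the reflection $z\to-z$, and boundaries without additional degrees of freedom. The criterion applies to every such brane, but in rank at least two we have solved it explicitly only for the two classes of sections 3.4 and 3.5. We have also not imposed flux quantisation on the families of Theorems 4 and 5.

The rotation modes of the $SU(2)$ branes are massive in the semi-classical analysis of [1]. One should therefore expect $\vartheta$, and the parameters of (23), to run at one loop. It would be interesting to compute this flow and to match the new parameters with boundary scattering data for the S-matrix of [20]. Another natural step is to extend Theorem 1 to symmetric spaces and supercosets, where the Lax connection has a different pole structure.
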